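\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\Osc}{\mathcal O}

\begin{document}

\title[Hardy-Adams inequalities of all orders on coverings]{Sharp Hardy-Adams inequalities of all orders on Riemannian coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a normal covering of a closed Riemannian manifold of dimension $n$, let $1\le m<n$ and $p=n/m$, and let $\Lambda$ be the best constant in the Poincar\'e inequality $\int_M|\nabla^mu|^p\ge\Lambda\int_M|u|^p$. We prove that Adams' exponential inequality holds on $M$, with its Euclidean constant, under the constraint
\[
\int_M|\nabla^mu|^pdV-\Lambda\int_M|u|^pdV\le1
\]
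if and only if the volume of balls grows faster than $R^n$. No curvature assumption is made. The main step shows that on every nonamenable covering the sharp Poincar\'e inequality, of any order and any exponent $1<p<\infty$, has a Sobolev remainder. On hyperbolic spaces, symmetric spaces of noncompact type and Damek-Ricci spaces we obtain the Hardy-Adams inequality for all $m<n$, with explicit constants and the optimal truncation of the exponential.

The proof averages geometric means of positive solutions over the deck group. It uses neither Fourier analysis nor symmetrization.
\end{abstract}

\maketitle

\section{Introduction}

This article determines the coverings of closed manifolds on which Adams' inequality survives the subtraction of the whole Poincar\'e term from the energy.

Write an integer $m\ge1$ as $m=2k+j$ with $j\in\{0,1\}$. Put $\nabla^mu=\Delta^ku$ if $j=0$ and $\nabla^mu=\nabla\Delta^ku$ if $j=1$. Let $p'=p/(p-1)$, and let $\omega_{n-1}$ be the area of the unit sphere of $\mathbb R^n$. The first order exponential inequality of Trudinger \cite{Tr} and Moser \cite{Mo} was carried to every order by Adams \cite{Ad}.

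\begin{theorem}[Adams]
Let $1\le m<n$, $p=n/m$ and
\[
\beta_0=\beta_0(m,n)=\frac n{\omega_{n-1}}\left[\frac{\pi^{n/2}2^m\,\Gamma(\frac{m+j}2)}{\Gamma(\frac{n-m+j}2)}\right]^{p'}.
\]
If $\Omega\subset\mathbb R^n$ is bounded, $u\in C_0^\infty(\Omega)$ and $\|\nabla^mu\|_p\le1$, then $\int_\Omega e^{\beta_0|u|^{p'}}dx\le C(m,n)|\Omega|$. No larger constant than $\beta_0$ has this property.
\end{theorem}

Fontana \cite{Fo} proved the analogue on closed manifolds, and Bertrand and Sandeep \cite{BS} treated pinched Hadamard manifolds. Wang and Ye \cite{WY} found that on the unit disc Moser's constant is unaffected when the sharp Hardy term is subtracted from the Dirichlet integral. In the hyperbolic metric this Hardy term is the sharp Poincar\'e term. Lu and Yang \cite{LY} obtained the first result of this kind in higher order.

\begin{theorem}[Lu-Yang]\label{thLY}
Let $\alpha>0$. On the hyperbolic space $\mathbb H^4$ the integral $\int(e^{32\pi^2u^2}-1-32\pi^2u^2)\,dV$ is bounded over all $u\in C_0^\infty(\mathbb H^4)$ such that
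\[
\int_{\mathbb H^4}(-\Delta-9/4)(-\Delta+\alpha)u\cdot u\,dV\le1.
\]
\end{theorem}

Such Hardy-Adams inequalities have since been proved in two ways. The first is Fourier analysis, which requires $p=2$. It was used by Li, Lu and Yang \cite{LLY1,LLY2} on real hyperbolic spaces, by Lu and Yang \cite{LY2} on complex hyperbolic spaces, and by Bhowmik \cite{Bh} on all symmetric spaces of noncompact type. The second is symmetrization on $\mathbb H^n$. It gives the case $m=1$, $p=n$; see Nguyen \cite{N1} and Liang, Lu, Wang and Yang \cite{LLWY}. Nguyen \cite{N2} also treated a range of orders $3\le m<n/2$, with the exponential integrated against the Lebesgue measure of the Poincar\'e ball.

Both methods depend on explicit knowledge of the space and of its Poincar\'e constant. They leave two questions. Does the inequality hold for every pair $m<n$? And which property of the space makes it true? We answer both for coverings of closed manifolds.

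All manifolds below are connected, complete and of dimension $n\ge2$. We write $|E|$ for volume, $B(x,R)$ for geodesic balls, and $B_x=B(x,1)$, and we fix a point $o\in M$. For $m\ge1$ and $1<p<\infty$ set
\[
\Lambda=\inf_{0\ne u\in C_0^\infty(M)}\frac{\|\nabla^mu\|_p^p}{\|u\|_p^p},\qquad
H(u)=\int_M|\nabla^mu|^pdV-\Lambda\int_M|u|^pdV,
\]
and let $\Phi_l(t)=\sum_{i\ge l}t^i/i!$. Our main result is the following.

\begin{theorem}\label{thA}
Let $M$ be a normal Riemannian covering of a closed manifold of dimension $n$. Let $1\le m<n$ and $p=n/m$.

{\rm(a)} Suppose that $|B(o,R)|/R^n$ is unbounded as $R\to\infty$. Then, for an integer $l$ depending only on $m$ and $n$,
\begin{equation}\label{HA}
\sup_{u\in C_0^\infty(M),\ H(u)\le1}\ \int_M\Phi_l\big(\beta_0|u|^{p'}\big)\,dV<\infty.
\end{equation}
Neither $\beta_0$ nor $\Lambda$ can be increased.

{\rm(b)} Otherwise \eqref{HA} fails for every $l$, even if $\beta_0$ is replaced by an arbitrarily small positive number.
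\end{theorem}

In particular \eqref{HA} holds on the universal cover of any closed manifold with nonamenable fundamental group, for any metric on that manifold. Nonamenable coverings are exactly those with $\Lambda>0$, and they are the substance of the theorem. In general there is no formula for $\Lambda$, and it is not evident that $H(u)$ controls any norm of $u$. To state what it controls, put
\[
\|u\|_{m,p;q}=\Big(\int_M\|u\|_{W^{m,p}(B_x)}^q\,dV(x)\Big)^{1/q}.
\]

\begin{theorem}\label{thB}
For each $1<p<\infty$ there is a number $\sigma_p$, given by \eqref{sigma}, with the following property. Let $M$ be a normal Riemannian covering of a closed manifold with nonamenable deck group, let $m\ge1$, and let $p\sigma_p<q<\infty$. Then there is $c>0$ such that
\begin{equation}\label{PS}
\int_M|\nabla^mu|^pdV-\Lambda\int_M|u|^pdV\ \ge\ c\,\|u\|_{m,p;q}^p,\qquad u\in C_0^\infty(M).
\end{equation}
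\end{theorem}

By the local Sobolev embedding, the right side dominates $c'\|u\|_q^p$ whenever $1/q\ge1/p-m/n$. On $\mathbb H^n$ such Poincar\'e-Sobolev inequalities are known for $p=2$ \cite{MS,LY3} and for certain other $p$ \cite{N3}. For $m=1$, Theorem \ref{thB} implies that the $p$-Laplacian is subcritical at the bottom of its spectrum, in the sense of \cite{PT}. For $p=2$ this qualitative consequence goes back to Guivarc'h \cite{Gu}; see also \cite[Lemma 2.1]{LeL}.

We do not know the smallest admissible $q$ and $l$ for general coverings. On the model spaces we determine them. Let $M$ be a solvable Lie group with a left-invariant metric, and let $\chi:M\to(0,\infty)$ be the homomorphism for which $\chi\,dV$ is right-invariant. The constant $Q=|\nabla\log\chi|$ is positive exactly when $M$ is not unimodular. Symmetric spaces of noncompact type and Damek-Ricci spaces are of this form with $Q>0$. For $\mathbb H^n$ one has $Q=n-1$.

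\begin{theorem}\label{thC}
Let $M$ be a nonunimodular solvable Lie group with a left-invariant metric, let $m=2k+j\ge1$ and $1<p<\infty$. Then
\begin{equation}\label{Lam}
\Lambda=\Big(\frac{Q^2}{pp'}\Big)^{kp}\Big(\frac Qp\Big)^{jp},
\end{equation}
and \eqref{PS} holds for every finite $q>p$. If $m<n$ and $p=n/m$, then \eqref{HA} holds if and only if $l>p-1$.
\end{theorem}

On $\mathbb H^n$ the value \eqref{Lam} is due to Ng\^o and Nguyen \cite{NN}. In the ball model $\mathbb B^n$ we have $dx\le dV$. Since $e^t\le C(1+\Phi_l(t))$, Theorem \ref{thC} gives the following.

\begin{corollary}
Let $1\le m<n$ and $p=n/m$, and let $\Lambda$ be given by \eqref{Lam} with $Q=n-1$. If $u\in C_0^\infty(\mathbb B^n)$ and $\int(|\nabla_{\mathbb H}^mu|^p-\Lambda|u|^p)\,dV\le1$, then
\[
\int_{\mathbb B^n}\Phi_{\lfloor p\rfloor}\big(\beta_0|u|^{p'}\big)\,dV+\int_{\mathbb B^n}e^{\beta_0|u|^{p'}}dx\le C(m,n).
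\]
\end{corollary}

For $m=2$ and $n=4$ this is Theorem \ref{thLY} with $\alpha=9/4$.

The idea behind Theorem \ref{thB} is as follows. If \eqref{PS} fails, a very small potential creates a Dirichlet eigenfunction $f\ge0$ with eigenvalue $\lambda<\Lambda$. At this level the unperturbed equation has a positive supersolution $h\in L^p$. We show that each geometric mean $f^{1-\tau}h_\gamma^\tau$, where $h_\gamma$ is a translate of $h$, has small energy. This forces $f$ to be locally almost proportional to most of the $h_\gamma$. But each $h_\gamma$ decays in some direction from every point, while $\sum_\gamma h_\gamma^p$ is periodic, and these facts are incompatible. A second, local argument converts \eqref{PS} into \eqref{HA} without blow-up analysis.

Several ingredients have earlier sources. Lemma \ref{lmG} combines Picone's identity \cite{AH,PT} with a nonlocal ground state representation in the spirit of \cite{FS}. Geometric means of positive solutions are a familiar tool for Hardy inequalities \cite{DFP}, and the comparison of a solution with its translates is Guivarc'h's idea. Absorbing a bounded term into unused energy, as in Step 3 of Lemma \ref{lmA}, is a standard device; compare \cite{LL}.

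Section 2 collects the known results that we use. Section 3 constructs $h$ and estimates it uniformly in $\lambda$. Section 4 treats the ground state representation and the geometric means. Section 5 proves Theorems \ref{thB}, \ref{thA} and \ref{thC}, in this order.

\section{Preliminaries on Green operators and local estimates}

Throughout, the isometry group of $M$ acts cocompactly, so local estimates hold with constants independent of the center of the ball. We write $a\lesssim b$ for $a\le Cb$, where $C$ may depend on $M$ and on the exponents, and $a\asymp b$ if $a\lesssim b\lesssim a$.

We use freely that $|B_x|\asymp1$, that the $L^p$ Poincar\'e inequality holds on $B(x,R)$ with a constant $C_R$, and that $C_0^\infty(M)$ is dense in $W^{m,p}(M)$. For concentric balls $B'\Subset B$ and $1<s<\infty$, interior elliptic regularity gives
\begin{equation}\label{int}
\|u\|_{W^{m,s}(B')}\le C\big(\|\nabla^mu\|_{L^s(B)}+\|u\|_{L^1(B)}\big).
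\end{equation}
The norm $\|\cdot\|_{m,p;q}$ changes by a bounded factor if the radius of the balls is changed, or if the integral is replaced by a sum over a maximal $\frac12$-separated set. We set
\[
[v](x)=\Big(\frac1{|B_x|}\int_{B_x}|v|^p\Big)^{1/p},
\]
so that $\|[v]\|_q\lesssim\|v\|_p$ for $q\ge p$.

For numbers or vectors $\xi,\eta$ let
\[
D(\xi,\eta)=|\xi|^p-p|\eta|^{p-2}\eta\cdot\xi+(p-1)|\eta|^p.
\]
This function is convex in $\xi$, and it is comparable to $(|\xi|+|\eta|)^{p-2}|\xi-\eta|^2$ with constants depending only on $p$. Hence
\begin{equation}\label{sigma}
\sigma_p=\sup_{\xi\ne\eta\in\mathbb R^2}\frac{D(\xi,\eta)+D(\eta,\xi)}{D(\xi,\eta)}
\end{equation}
is finite, and the supremum is the same in every $\mathbb R^n$, $n\ge2$. We have $\sigma_2=2$. Taking $\eta=0$ or $\xi=0$ shows that $\sigma_p\ge\max(p,p')$. The comparison also gives, for every $\epsilon>0$,
\begin{equation}\label{Deps}
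|\xi-\eta|^p\le C_\epsilon D(\xi,\eta)+\epsilon|\eta|^p.
\end{equation}

The exponential estimate that we need is due to Fontana \cite{Fo}; see also \cite{FM}.

\begin{lemma}[Fontana]\label{lmF}
Let $M_0$ be a closed $n$-manifold, $1\le m<n$ and $p=n/m$. There is a kernel $L(x,y)$, smooth off the diagonal and $O(d(x,y)^{m-n})$, such that
\[
u(x)-\frac1{|M_0|}\int_{M_0}u=\int_{M_0}L(x,y)\cdot\nabla^mu(y)\,dV(y),\qquad u\in C^\infty(M_0).
\]
The operator $Ig(x)=\int|L(x,y)|g(y)\,dV(y)$ satisfies $\int_{M_0}e^{\beta_0|Ig|^{p'}}\le C$ whenever $\|g\|_p\le1$.
\end{lemma}

Up to sign, $L$ is the Green function of $\Delta^k$ if $j=0$, and the gradient of the Green function of $\Delta^{k+1}$ if $j=1$. The last assertion combines Fontana's bound $|L|\le(n/(\omega_{n-1}\beta_0))^{1/p'}d^{m-n}(1+Cd^{\epsilon})$, valid for some $\epsilon>0$, with his version of Adams' theorem for such kernels.

In the rest of this section and in Sections 3 and 4 we assume that
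\begin{equation}\label{Ch}
\|v\|_1\lesssim\|\nabla v\|_1,\qquad v\in C_0^\infty(M).
\end{equation}
For a covering this is equivalent to nonamenability of the deck group \cite{Br}. It implies $\|v\|_s\lesssim\|\nabla v\|_s$ for $1<s<\infty$. So $e^{t\Delta}$ decays exponentially on $L^2$, and by interpolation on each such $L^s$. Therefore $G=\int_0^\infty e^{t\Delta}dt$ is bounded on $L^s$. It has a positive symmetric kernel. Set
\[
K=G^k,\qquad X=W^{j,p}(M),\qquad A=\begin{cases}\mathrm{Id},&j=0,\\ \nabla,&j=1,\end{cases}
\]
where $K=\mathrm{Id}$ if $k=0$. Then $\|Av\|_p$ is an equivalent norm on $X$. Let $X_c^+$ be the set of nonnegative elements of $X$ with compact support, and put
\begin{gather*}
\F_\lambda(v)=\|Av\|_p^p-\lambda\|Kv\|_p^p,\qquad \A(v,\phi)=\int|Av|^{p-2}Av\cdot A\phi,\\
Tv=K\big((Kv)^{p-1}\big)\quad(v\ge0).
\end{gather*}
If $u\in C_0^\infty(M)$ and $v=(-\Delta)^ku$, then $u=Kv$. Hence $\Lambda>0$ and
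\begin{equation}\label{HF}
H(u)=\F_\Lambda(v)\ge\F_\Lambda(|v|).
\end{equation}
Conversely, if $v\in X$ then $Kv\in W^{m,p}(M)$ by \eqref{int}. By density, $\F_\Lambda\ge0$ on $X$.

Finally we record two potential estimates for $\Delta_sw=\operatorname{div}(|\nabla w|^{s-2}\nabla w)$. Supersolutions are taken lower semicontinuous.

\begin{lemma}\label{lmP}
Let $1<s<\infty$. There is $\epsilon_0>0$ such that the following holds for $R\ge1$ and $1\le a\le b\le\infty$ with $1/a-1/b\le\epsilon_0$. If $w\ge0$ and $-\Delta_sw=\mu\ge0$ in $B(x,R+1)$, then
\begin{align}
\|\mu\|_{L^1(B(x,R))}&\le C_R\inf_{B(x,R)}w^{s-1},\label{P1}\\
\|w^{s-1}\|_{L^b(B(x,R))}&\le C_R\Big(\inf_{B(x,R)}w^{s-1}+\|\mu\|_{L^a(B(x,R+1))}\Big).\label{P2}
\end{align}
If $k\ge1$ and $\mu\ge0$ on $M$, both estimates hold with $K\mu$ in place of $w^{s-1}$ and $R+k$ in place of $R+1$.
\end{lemma}

\begin{proof}
After taking the product with a flat torus we may assume $s\le n$. In coordinate balls of a small fixed radius $r$, the theorem of Kilpel\"ainen and Mal\'y \cite{KM} states that
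\[
\mathbf W(y,r)\lesssim w(y)\lesssim\inf_{B(y,r)}w+\mathbf W(y,2r),\quad
\mathbf W(y,r)=\int_0^r\Big(t^{s-n}\!\int_{B(y,t)}\mu\Big)^{\frac1{s-1}}\frac{dt}t.
\]
By the weak Harnack inequality, the infimum of $w$ on a ball of fixed small radius centered in $B(x,R)$ is at most $C_R\inf_{B(x,R)}w$. So the lower bound gives \eqref{P1}. Moreover $\mathbf W(y,2r)^{s-1}\lesssim\int_{B_y}d(y,\cdot)^{1-n}\mu$, so the upper bound and Young's inequality give \eqref{P2}.

For the last assertion apply the case $s=2$ to $G\mu,\dots,G^k\mu$ in turn. The infima are controlled because \eqref{P1} gives $\inf_{B(x,R)}G^i\mu\le C_R\inf_{B(x,R)}G^{i+1}\mu$.
\end{proof}

\section{Estimates for the nonlinear Green function}

Let $C_0\ge1$ and $\lambda\ge1/C_0$. We call a continuous function $h>0$ a \emph{regular $\lambda$-supersolution with constant $C_0$} if it has the following properties.
\begin{enumerate}
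\item[(i)] $h(x)\le C_0h(y)$ for $d(x,y)\le1$, and $Kh\le C_0h$, $Th\le C_0h^{p-1}$.
\item[(ii)] If $j=1$, then $h\in C^1$ and $|\nabla h|\le C_0h$.
\item[(iii)] There is a locally bounded $\psi\ge0$ such that
\begin{equation}\label{eqh}
\A(h,\phi)=\int(\lambda Th+\psi)\phi,\qquad\phi\in C_0^\infty(M).
\end{equation}
\end{enumerate}
Equation \eqref{eqh} then holds for all compactly supported $\phi\in W^{j,1}$. Positive multiples of $h$, and its translates by isometries, have the same properties.

\begin{lemma}\label{lmh}
There is $C_0$ such that for every $\lambda\in[\Lambda/2,\Lambda)$ there is a regular $\lambda$-supersolution $h\in L^p(M)$ with constant $C_0$ that satisfies
\begin{equation}\label{decay}
\min_{d(x,y)\le R}h(y)\le C_0e^{-R/C_0}h(x),\qquad x\in M,\ R\ge0.
\end{equation}
\end{lemma}

The norm $\|h\|_p$ may blow up as $\lambda\to\Lambda$. What matters is that $C_0$ does not.

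\begin{proof}
\emph{Existence.} Fix a nonzero $\psi\in C_0^\infty(B_o)$ with $0\le\psi\le1$. For $\mu\in L^{p'}$ let $\mathcal S\mu\in X$ be the unique solution of $\A(\mathcal S\mu,\phi)=\int\mu\phi$, $\phi\in X$. The map $\mathcal S:L^{p'}\to X$ is continuous and order preserving. So the sequence
\[
h_0=0,\qquad h_{i+1}=\mathcal S(\lambda Th_i+\psi)
\]
is nondecreasing. Testing with $h_{i+1}$ and using $\F_\Lambda\ge0$, we get
\[
\|Ah_{i+1}\|_p^{p-1}\le\frac\lambda\Lambda\|Ah_i\|_p^{p-1}+C.
\]
Thus $(h_i)$ is bounded in $X$ and converges in $L^p$. Its limit $h\in X$ solves \eqref{eqh}. Put
\[
U=Kh,\qquad W=Th=K(U^{p-1}),\qquad\mu=\lambda W+\psi.
\]
Then $h^{p-1}=\mu$ if $j=0$, and $-\Delta_ph=\mu$ if $j=1$.

\emph{Harnack inequality.} Fix $x$ and let $\alpha$ be the essential infimum of $h$ on $B_x$. Write $\|y\|_b\preceq t$ if $\|y\|_{L^b(B(x,R))}\le C_Rt$ for all $R\ge1$, with $C_R$ independent of $x$ and $\lambda$.

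If $j=1$, then \eqref{P1} gives $\|\mu\|_1\preceq\alpha^{p-1}$. For either value of $j$ it follows that $\inf_{B_x}W\lesssim\alpha^{p-1}$. If $k\ge1$, two applications of \eqref{P1} for $K$ now give, in this order,
\[
\|U^{p-1}\|_1\preceq\alpha^{p-1},\qquad\inf_{B_x}U\lesssim\alpha,\qquad\|h\|_1\preceq\alpha.
\]
We also have $\|\psi\|_\infty\preceq\alpha^{p-1}$. Indeed, if $B(x,R)$ meets $B_o$, then $B_o\subset B(x,R+2)$, and so $\alpha\ge c_R>0$. For $j=1$ this follows from $\mu\ge\psi$ and the bound on $\|\mu\|_1$. For $j=0$ it follows from $h^{p-1}\ge\psi$ and the bound on $\|h\|_1$.

Let $k\ge1$. Suppose that $\|h\|_a\preceq\alpha$, and let $0\le1/a-1/b\le\epsilon_0$. By \eqref{P2}, $\|U\|_b\preceq\alpha$. Hence $\|U^{p-1}\|_{b_1}\preceq\alpha^{p-1}$ for $b_1=\max(1,b/(p-1))$. By \eqref{P2} with equal exponents, the same $L^{b_1}$ bound passes to $W$, then to $\mu$, and then to $h^{p-1}$. Therefore $\|h\|_b\preceq\alpha$. Starting from $a=1$, after finitely many steps we reach
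\begin{equation}\label{harn}
\|h\|_\infty+\|U\|_\infty\preceq\alpha,\qquad\|W\|_\infty+\|\mu\|_\infty\preceq\alpha^{p-1}.
\end{equation}
If $k=0$, then $j=1$ and $\mu=\lambda h^{p-1}+\psi$, and \eqref{harn} follows by iterating \eqref{P2} with $s=p$.

This proves (i). If $j=0$, then $W$, and hence $h$, is continuous by elliptic regularity. If $j=1$, then (ii) follows from the interior $C^1$ estimate \cite{To} applied to $h/\alpha$.

\emph{Decay.} By (i) and \eqref{P1} we have $G^ih\gtrsim h$ for $0\le i\le k$, and $W\gtrsim h^{p-1}$. Take $(Y,s)=(h,p)$ if $j=1$, and $(Y,s)=(U,2)$ if $j=0$. In both cases $Y\asymp h$ and $-\Delta_sY\gtrsim Y^{s-1}$. Apply \eqref{P1} with $R=1$ to $Y-\inf_{B(x,2)}Y$. It gives
\[
\inf_{B(x,2)}Y\le(1-c)Y(x),
\]
with $c>0$ independent of $x$ and $\lambda$. Iteration proves \eqref{decay}.
\end{proof}

\section{Ground state representation and geometric means}

In the first three lemmas of this section $h$ is a regular $\lambda$-supersolution with constant $C_0$, not necessarily in $L^p$. Constants depend on $h$ and $\lambda$ only through $C_0$. Put
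\[
Ew=\frac{K(hw)}{Kh}.
\]
At each point, $E$ is integration against a probability measure.

\begin{lemma}\label{lmG}
Let $v\in X_c^+$ and $w=v/h$. Define the nonnegative function
\[
e=j\,D(\nabla v,w\nabla h)+\lambda(Kh)^p\big(E(w^p)-(Ew)^p\big),
\]
the first term being absent if $j=0$. Then
\begin{equation}\label{gsr}
\F_\lambda(v)=\int\psi hw^p+\int e.
\end{equation}
\end{lemma}

\begin{proof}
Take $\phi=hw^p$ in \eqref{eqh}. By the symmetry of $K$,
\[
\int(Th)\phi=\int(Kh)^pE(w^p),\qquad\text{while}\qquad\|Kv\|_p^p=\int(Kh)^p(Ew)^p.
\]
The difference $\|Av\|_p^p-\A(h,\phi)$ vanishes if $j=0$. If $j=1$ it equals $\int D(\nabla v,w\nabla h)$, because $\nabla\phi=pw^{p-1}\nabla v-(p-1)w^p\nabla h$.
\end{proof}

The energy therefore controls $v$ wherever $v/h$ is far from constant. For $R\ge1$ let $\Osc_R(w)$ be the set of $x\in M$ for which there is $y$ with $d(x,y)\le R$ and
\[
[w](y)<\tfrac12[w](x)\qquad\text{or}\qquad[w](y)>2[w](x).
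\]

\begin{lemma}\label{lmO}
For $v\in X_c^+$, $R\ge1$ and $q\ge p$,
\[
\int_{\Osc_R(v/h)}[v]^q\,dV\le C_R\,\F_\lambda(v)^{q/p}.
\]
\end{lemma}

\begin{proof}
Fix $x\in\Osc_R(w)$, where $w=v/h$, and let $B=B(x,R+1)$. Neither $e$ nor $\Osc_R(w)$ changes when $h$ is multiplied by a constant, so we may assume $h(x)=1$. Then $h\asymp1$ on $B$, with constants depending on $R$. We claim that there is $a\ge0$ such that, for every $\epsilon>0$,
\begin{equation}\label{loc}
\int_B|w-a|^p\le C_{R,\epsilon}\int_Be+\epsilon a^p.
\end{equation}

Let $j=1$. Since $h\nabla w=\nabla v-w\nabla h$, property (ii) and \eqref{Deps} give $|\nabla w|^p\le C_{R,\epsilon'}e+\epsilon'w^p$ on $B$, for any $\epsilon'>0$. Let $a$ be the mean of $w$ on $B$ and apply the Poincar\'e inequality. Using $w^p\le2^p(|w-a|^p+a^p)$ and taking $\epsilon'$ small, we obtain \eqref{loc}.

Let $j=0$, so that $k\ge1$. Choose $x'\in B_x$ at which $e$ is at most its mean over $B_x$, and let $a=Ew(x')$. By \eqref{P1},
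\[
e(x')=\lambda\,(Kh)^{p-1}(x')\,K\big(hD(w,a)\big)(x')\ge c_R\int_BD(w,a).
\]
Now \eqref{loc} follows from \eqref{Deps}.

Put $\delta=\|w-a\|_{L^p(B)}$. Then $|[w](y)-a|\le C\delta$ whenever $d(x,y)\le R$. Since $x\in\Osc_R(w)$, these values cannot all lie in $[2a/3,4a/3]$, so $a\le3C\delta$. With $\epsilon$ small, \eqref{loc} yields $\delta^p\le C_R\int_Be$. As $[v](x)\lesssim a+\delta$, we conclude that
\[
[v](x)^p\le C_R\int_{B(x,R+1)}e,\qquad x\in\Osc_R(w).
\]
By \eqref{gsr}, the right side has both $L^1$ norm and $L^\infty$ norm at most $C_R\F_\lambda(v)$. The lemma follows.
\end{proof}

For a bounded open set $\Omega$, let $X(\Omega)$ be $L^p(\Omega)$ if $j=0$ and $W_0^{1,p}(\Omega)$ if $j=1$. Its elements are extended by zero. The next lemma takes the place of linear superposition.

\begin{lemma}\label{lmM}
Let $V\ge0$ be bounded, and let $0\le f\in X(\Omega)$ satisfy
\begin{equation}\label{eqf}
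\A(f,\phi)=\int(\lambda Tf+Vf^{p-1})\phi,\qquad\phi\in X(\Omega).
\end{equation}
If $0<\tau<1/\sigma_p$, then $F=f^{1-\tau}h^\tau$ belongs to $X_c^+$ and
\[
(1-\tau\sigma_p)\,\F_\lambda(F)\le\int VF^p.
\]
\end{lemma}

\begin{proof}
Put $w=f/h$, $\theta=p\tau$, $s=p-\theta$ and $\kappa=1-\tau\sigma_p$. Then $F=hw^{1-\tau}$ and $F^p=h^pw^s$. Since $\sigma_p\ge\max(p,p')$, we have $\theta<1<s$.

For $\delta>0$ let $\omega=(w+\delta)^{-\theta}$. Test \eqref{eqf} with $\phi_1=hw\omega$ and \eqref{eqh} with $\phi_2=hw^p\omega$, and subtract:
\begin{equation}\label{three}
\int Vf^{p-1}\phi_1=\int\psi\phi_2+\big(\A(f,\phi_1)-\A(h,\phi_2)\big)+\lambda\int\big((Th)\phi_2-(Tf)\phi_1\big).
\end{equation}
As $\delta\downarrow0$, each of the four integrals not involving $\A$ converges monotonically to a finite limit. The left side tends to $\int VF^p$. We compare the three terms on the right with the three terms of \eqref{gsr} for $v=F$.

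The first term tends to $\int\psi hw^s$, which is exactly the first term of \eqref{gsr}.

The second term vanishes if $j=0$. If $j=1$, put $\xi=\nabla f$ and $\eta=w\nabla h$, so that $h\nabla w=\xi-\eta$. The integrand of the second term is
\[
\omega\Big(D(\xi,\eta)-\frac{\theta w}{w+\delta}\big(|\xi|^{p-2}\xi-|\eta|^{p-2}\eta\big)\cdot(\xi-\eta)\Big).
\]
The scalar product equals $(D(\xi,\eta)+D(\eta,\xi))/p$. So the integrand is at least $\kappa\,\omega D(\xi,\eta)$, and the limit of the second term is at least
\[
\kappa\int_{\{w>0\}}w^{-\theta}D(\xi,\eta).
\]
In particular this integral is finite. Since $|\xi|^p\lesssim D(\xi,\eta)+|\eta|^p$ and $w^{-\theta}|\eta|^p\lesssim F^p$, the functions $f(w+\delta)^{-\tau}$ are bounded in $W^{1,p}$. Hence $F\in W^{1,p}$. On $\{w>0\}$ we have $\nabla F=w^{-\tau}((1-\tau)\xi+\tau\eta)$, and convexity gives
\[
D(\nabla F,w^{1-\tau}\nabla h)=w^{-\theta}D\big((1-\tau)\xi+\tau\eta,\eta\big)\le w^{-\theta}D(\xi,\eta).
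\]
On $\{w=0\}$ the left side vanishes almost everywhere. Thus the limit of the second term is at least $\kappa$ times the gradient term of \eqref{gsr}.

The third term tends to
\[
\lambda\int(Kh)^p\Big(E(w^s)-(Ew)^{p-1}E(w^{1-\theta})\Big)\ \ge\ \lambda\int(Kh)^p\big(E(w^s)-(Ew)^s\big),
\]
where we used Jensen's inequality. Let $t=(s-1)/(p-1)=1-\tau p'$. Then $\kappa\le t<1$ and $1=\frac t{1-\tau}+\frac{1-t}s$. By H\"older's inequality and the inequality of arithmetic and geometric means,
\[
(Ew)^s\le\big(E(w^{1-\tau})\big)^{pt}\big(E(w^s)\big)^{1-t}\le t\big(E(w^{1-\tau})\big)^p+(1-t)E(w^s).
\]
Therefore
\[
E(w^s)-(Ew)^s\ge\kappa\Big(E(w^s)-\big(E(w^{1-\tau})\big)^p\Big).
\]
So the limit of the third term is at least $\kappa$ times the nonlocal term of \eqref{gsr}. Adding the three comparisons completes the proof.
\end{proof}

It will suffice to estimate local averages of nonnegative functions.

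\begin{lemma}\label{lmU}
Let $q\ge p$. Suppose that regular $\lambda$-supersolutions with a common constant exist for $\lambda=\Lambda$, or for a sequence $\lambda\to\Lambda$. If
\begin{equation}\label{avg}
\|[v]\|_q^p\lesssim\F_\Lambda(v),\qquad v\in X_c^+,
\end{equation}
then \eqref{PS} holds.
\end{lemma}

\begin{proof}
Let $u\in C_0^\infty(M)$ and $v=|\Delta^ku|$. By \eqref{HF} and \eqref{avg}, $\|[v]\|_q^p\lesssim H(u)$. If $j=1$, then $|\nabla^mu|^p=|\nabla v|^p\lesssim e+v^p$ almost everywhere, by \eqref{Deps} and (ii). Use \eqref{gsr} and let $\lambda\to\Lambda$. For both values of $j$ we obtain
\[
\|[\nabla^mu]\|_q^p\lesssim H(u).
\]
In view of \eqref{int}, it remains to bound the $L^q$ norm of $x\mapsto\int_{B_x}|u|$ by $C\|[v]\|_q$. This is clear if $k=0$.

Let $k\ge1$ and $g=K1_{B_x}$. Then $\sup_{B_y}g\lesssim\inf_{B_y}g$ for all $y$. This follows from \eqref{P2} with $a=b=\infty$, because the last term there vanishes unless $d(x,y)<k+2$, and in that case $\inf_{B_y}g\gtrsim1$ by \eqref{P1}. Consequently
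\[
\int_{B_x}|u|\le\int vg\lesssim\int[v]\,g=\int_{B_x}K[v].
\]
Since $K$ is bounded on $L^q$, we are done.
\end{proof}

\section{Proofs of main theorems}

\textbf{Proof of Theorem \ref{thB}.}
By Lemmas \ref{lmh} and \ref{lmU} it is enough to prove \eqref{avg}. Suppose that
\[
\F_\Lambda(v)<S\,\|[v]\|_q^p
\]
for some $v\in X_c^+$ and $S>0$. We show that $S$ cannot be arbitrarily small. All constants below are independent of $v$ and $S$.

\emph{Step 1: an eigenfunction below $\Lambda$.} Put
\[
b=\Big(\frac{[v]}{\|[v]\|_q}\Big)^{q-p},\qquad V(y)=S\int_{B_y}\frac{b(x)}{|B_x|}\,dV(x).
\]
By H\"older's inequality, $\|V\|_\infty\lesssim S$ and
\begin{equation}\label{V}
\int V|F|^p=S\int b\,[F]^p\le S\,\|[F]\|_q^p
\end{equation}
for every $F$, with equality for $F=v$. We may assume $S$ so small that $\int V|F|^p\le\frac12\|AF\|_p^p$ on $X$. Take a ball $\Omega$ containing the support of $v$, and let
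\[
\lambda=\inf\Big\{\|Af\|_p^p-\int V|f|^p:\ f\in X(\Omega),\ \|Kf\|_p=1\Big\}.
\]
Then $\Lambda/2\le\lambda<\Lambda$, the strict inequality coming from $v$.

The functional is coercive and weakly lower semicontinuous on $X(\Omega)$. The operator $K:X(\Omega)\to L^p(M)$ is compact. For $j=1$ this is Rellich's theorem, and for $j=0$ it is Rellich's theorem for the adjoint. So the infimum is attained at some $f$. Since $|Kf|\le K|f|$, we may take $f\ge0$. Its Euler-Lagrange equation is \eqref{eqf}.

\emph{Step 2: geometric means with all translates.} Let $h$ be given by Lemma \ref{lmh} for this $\lambda$. For $\gamma$ in the deck group put $h_\gamma=h\circ\gamma^{-1}$, and let
\[
N=\sum_\gamma h_\gamma^p.
\]
The sum is finite, by (i) and because $h\in L^p$. The function $N$ is invariant under the deck group, and $N(x)\le C_0^pN(y)$ for $d(x,y)\le1$. As the quotient is compact,
\begin{equation}\label{N}
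N(x)\le C_1N(y)\qquad\text{for all }x,y\in M,
\end{equation}
with $C_1\ge1$ independent of $\lambda$.

Let $\tau=p/q$, so that $\tau\sigma_p<1$. Set
\[
\varphi=f^{1-\tau},\qquad F_\gamma=\varphi h_\gamma^\tau,\qquad w_\gamma=F_\gamma/h_\gamma=\varphi h_\gamma^{\tau-1}.
\]
By Lemma \ref{lmO}, Lemma \ref{lmM} and \eqref{V},
\[
\int_{\Osc_R(w_\gamma)}[F_\gamma]^q\le C_R\,\F_\lambda(F_\gamma)^{q/p}\le C_RS^{q/p}\int_M[F_\gamma]^q.
\]
Since $\tau q=p$, property (i) gives $[F_\gamma]^q\asymp[\varphi]^qh_\gamma^p$. Summing over $\gamma$, we find
\begin{equation}\label{sum}
\int_M[\varphi]^qN_R\le C_RS^{q/p}\int_M[\varphi]^qN,\qquad N_R(x)=\sum_{\gamma:\ x\in\Osc_R(w_\gamma)}h_\gamma(x)^p.
\end{equation}

\emph{Step 3: a fixed proportion of the quotients oscillate.} Let $\epsilon=1/(5C_0^2C_1)$, and fix $R\ge1$ so large that
\[
\big(C_0e^{-R/C_0}\big)^{1-\tau}\le\frac{\epsilon}{3C_0^2}.
\]
We claim that $N_R(x)\gtrsim N(x)$ wherever $[\varphi](x)>0$. By (i), the ratio $[w_\gamma](y)/[w_\gamma](x)$ lies within a factor $C_0^2$ of
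\[
\frac{[\varphi](y)}{[\varphi](x)}\Big(\frac{h_\gamma(x)}{h_\gamma(y)}\Big)^{1-\tau}.
\]

Suppose first that $[\varphi](y)>\epsilon[\varphi](x)$ for all $y$ with $d(x,y)\le R$. For each $\gamma$, choose $y$ according to \eqref{decay} for $h_\gamma$. The ratio is then at least $3$. So $x\in\Osc_R(w_\gamma)$ for every $\gamma$, and $N_R(x)=N(x)$.

Suppose next that $[\varphi](y)\le\epsilon[\varphi](x)$ for some $y$ with $d(x,y)\le R$. Let $\mathcal G$ be the set of $\gamma$ such that $h_\gamma(y)^p\ge h_\gamma(x)^p/(2C_1)$. For $\gamma\in\mathcal G$ the ratio is at most $2C_0^2C_1\epsilon<\frac12$, so $x\in\Osc_R(w_\gamma)$. By \eqref{N},
\[
\sum_{\gamma\in\mathcal G}h_\gamma(y)^p\ge N(y)-\frac{N(x)}{2C_1}\ge\frac{N(x)}{2C_1}.
\]
Since $h_\gamma(x)\ge C_0^{-R-1}h_\gamma(y)$, the claim holds in this case too.

The function $[\varphi]$ is continuous, compactly supported and not identically zero, so $0<\int[\varphi]^qN<\infty$. The claim and \eqref{sum} give $S\gtrsim1$. This proves \eqref{avg} and the theorem. \qed

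\medskip

The next lemma passes from \eqref{PS} to \eqref{HA}. It does not require \eqref{Ch}. The difficulty is that \eqref{PS} bounds the local energy only up to a constant factor, whereas the exponent $\beta_0$ allows no loss.

\begin{lemma}\label{lmA}
Let $m<n$, $p=n/m$ and $q\ge p$. If \eqref{PS} holds, then \eqref{HA} holds for every integer $l$ with $lp'\ge q$.
\end{lemma}

\begin{proof}
Fix a point and a small ball $B$ centered at it, with $|B|\le\frac12$. We may assume that $B$ is isometric to a ball in a closed manifold, and that a neighborhood of $\overline B$ has an orthonormal frame and coordinates in which $dV=dx$. Choose $0\le\zeta\le1$ such that $\zeta,\zeta^p\in C_0^\infty(B)$ and $\zeta=1$ near the closure of a smaller concentric ball $B'$. By \eqref{PS} there is $c_0\in(0,1)$ such that
\begin{equation}\label{sub}
H(u)\ge c_0\int_B\big(|\nabla^mu|^p+|u|^p\big),\qquad u\in C_0^\infty(M).
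\end{equation}
Write $f=\nabla^mu$, in the chosen frame if $j=1$, and $g=\zeta|f|$.

\emph{Step 1.} We show that for some $r\in(\max(1,p-1),p)$, independent of $u$,
\begin{equation}\label{gain}
H(u)\ge\|g\|_p^p-\|g\|_r^p+\frac{c_0}2\|u\|_{L^p(B)}^p.
\end{equation}
Fix $r_0$ in the same interval with $n(1/r_0-1/p)\le\frac12$. For $r_0\le r<p$ put
\[
\mathcal N^p=\int_B(1-\zeta^p)|f|^p+\|g\|_r^p,\qquad\mathcal M=\mathcal N+\|u\|_{L^p(B)}.
\]
Then $\|f\|_{L^{r_0}(B)}\le2\mathcal N$. By \eqref{int}, the $W^{m,r_0}$ norm of $u$ on a fixed neighborhood of $\operatorname{supp}\zeta$ is at most $C\mathcal M$. In this step $C$ is independent of $r$ and of the small parameter $\epsilon$ below.

Let $J$ be convolution with a standard mollifier of radius $\epsilon$, and set $\tilde u=u+\zeta^p(Ju-u)$. Then
\[
\nabla^m\tilde u=(1-\zeta^p)f+\zeta^pJf+\mathcal R,
\]
where $\mathcal R$ is the sum of $\zeta^p(\nabla^mJu-J\nabla^mu)$ and of a differential operator of order $m-1$, supported in $\operatorname{supp}\zeta$, applied to $Ju-u$. We use the pointwise bounds
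\[
|aJy-J(ay)|\le C\epsilon\,J|y|,\qquad|Jy-y|\le C\big(|x|^{1-n}1_{\{|x|\le\epsilon\}}\big)*|\nabla y|,
\]
the first being valid for smooth coefficients $a$. By Young's inequality and the choice of $r_0$, they give
\[
\|\mathcal R\|_p+\|\tilde u-u\|_p+\|\zeta Jf-J(\zeta f)\|_p\le C\epsilon^{1/2}\mathcal M.
\]
Given $\epsilon$, choose $r$ so close to $p$ that $\|J\|_{L^r\to L^p}\le1+\epsilon$. Then $\|\zeta Jf\|_p\le\|g\|_r+C\epsilon^{1/2}\mathcal M$. By convexity,
\[
|(1-\zeta^p)f+\zeta^pJf|^p\le(1-\zeta^p)|f|^p+|\zeta Jf|^p.
\]
Hence $\|\nabla^m\tilde u\|_{L^p(B)}\le\mathcal N+C\epsilon^{1/2}\mathcal M$. Now apply \eqref{sub} to $\tilde u$, which equals $u$ outside $B$. We obtain
\[
\int_{M\setminus B}|f|^p+\mathcal N^p-\Lambda\|u\|_p^p\ge c_0\big(\mathcal N^p+\|u\|_{L^p(B)}^p\big)-C\epsilon^{1/2}\mathcal M^p.
\]
The left side is $H(u)-\|g\|_p^p+\|g\|_r^p$. For $\epsilon$ small this proves \eqref{gain}.

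\emph{Step 2.} Put $\delta=p-r\in(0,1)$ and $b=\|g\|_r$. Define $g_1,g_2\ge0$, vanishing outside $B$, by
\[
g_1^p=g^p-\frac prb^\delta g^r+\frac\delta rb^p,\qquad g_2=\frac prb^\delta g^{1-\delta}\qquad\text{on }B.
\]
The first expression is nonnegative by Young's inequality. Since $(1-t)_+^{1/p}\ge1-t$ for $t\ge0$, we have $g\le g_1+g_2$. Moreover, as $|B|\le\frac12$,
\[
\|g_1\|_p^p\le\|g\|_p^p-b^p-\frac\delta{2r}b^p,\qquad\|g_2\|_s=\frac prb\quad\text{for }s=\frac r{1-\delta}>p.
\]
If $H(u)\le1$, then \eqref{gain} gives
\begin{equation}\label{budget}
\|g_1\|_p^p+t^p\le1,\qquad\text{where }t^p=\frac\delta{2r}b^p+\frac{c_0}2\|u\|_{L^p(B)}^p.
\end{equation}

\emph{Step 3.} Apply the representation in Lemma \ref{lmF} to $\zeta_1u$, where $0\le\zeta_1\le1$ is smooth, supported in $\{\zeta=1\}$ and equal to $1$ near $\overline{B'}$. The terms containing derivatives of $\zeta_1$ are supported away from $\overline{B'}$. For $x\in B'$ the kernel is smooth there, so we can integrate these terms by parts. Thus, on $B'$,
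\[
|u|\le Ig+C\|u\|_{L^1(B)}\le Ig_1+Ct,
\]
because $I$ maps $L^s$ to $L^\infty$ for $s>n/m$. By H\"older's inequality for two terms and \eqref{budget},
\[
|u|^{p'}\le\big(Ig_1/\|g_1\|_p\big)^{p'}+C^{p'},
\]
the quotient being read as zero if $g_1=0$. Lemma \ref{lmF} now bounds $\int_{B'}e^{\beta_0|u|^{p'}}$. By compactness and the invariance of $H$ under isometries,
\begin{equation}\label{ball}
\sup_{x\in M}\int_{B_x}e^{\beta_0|u|^{p'}}\le C\qquad\text{if }H(u)\le1.
\end{equation}

\emph{Step 4.} Let $Z$ be a maximal $\frac12$-separated set, and let $a_z=\|u\|_{W^{m,p}(B_z)}$ for $z\in Z$. If $H(u)\le1$, then $\sum a_z^q\le C$ by \eqref{PS}. The non-sharp local exponential embedding gives $\epsilon_1>0$ such that
\[
\int_{B(z,1/2)}\exp\big(\beta_0|\epsilon_1u/a_z|^{p'}\big)\le C\qquad\text{whenever }a_z>0.
\]
Note that $\Phi_l(\vartheta t)\le\vartheta^le^t$ for $0\le\vartheta\le1$. So if $a_z\le\epsilon_1$, then
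\[
\int_{B(z,1/2)}\Phi_l\big(\beta_0|u|^{p'}\big)\le C(a_z/\epsilon_1)^{lp'}\lesssim a_z^q.
\]
The number of points with $a_z>\epsilon_1$ is bounded, and at each of them we use \eqref{ball}. Summing over $Z$ gives \eqref{HA}.
\end{proof}

\textbf{Proof of Theorem \ref{thA}.}
(a) Fix an integer $l>(p-1)\max(\sigma_p,n+1)$. If the deck group is nonamenable, apply Theorem \ref{thB} with $q=lp'>p\sigma_p$, and then Lemma \ref{lmA}.

Suppose that the deck group is amenable. Choose $\zeta\in C_0^\infty(M)$, $\zeta\ge0$, with $\sum_\gamma\zeta\circ\gamma^{-1}=1$. The partial sums over F{\o}lner sets show that $\Lambda=0$. By Gromov's theorem \cite{Gr,DW}, the growth assumption implies $|B(o,R)|\gtrsim R^{n+1}$ for $R\ge1$. Hence $\|v\|_{(n+1)/n}\lesssim\|\nabla v\|_1$; see \cite{CS1}. This inequality implies \cite{VSC} that
\[
\|v\|_b\lesssim\|\nabla^iv\|_a,\qquad i=1,2,\quad1<a<b<\infty,\quad\frac1b=\frac1a-\frac i{n+1}.
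\]
Composing these estimates gives $\|u\|_q\lesssim\|\nabla^mu\|_p$ with $q=p(n+1)\le lp'$. Together with \eqref{int} this yields \eqref{PS}, and Lemma \ref{lmA} applies.

Since $H(u)\le\|\nabla^mu\|_p^p$, Adams' concentrating functions in a small coordinate ball \cite{Ad,Fo} show that $\beta_0$ is sharp. If $\Lambda$ is increased, all multiples of some $u\ne0$ satisfy the constraint, and the supremum is infinite.

(b) Here the deck group is virtually nilpotent, $\Lambda=0$, and $|B(o,R)|\asymp R^\nu$ for $R\ge1$, with $\nu\le n$. If $M$ is compact, the constant functions violate \eqref{HA}. Otherwise let $P_t$ be the heat kernel and $\rho=d(o,\cdot)$. We use the two-sided Gaussian bounds for $P_t$ \cite{CS2}, the resulting Gaussian bounds for $\partial_t^kP_t=\Delta^kP_t$, and Dungey's Gaussian bound for $\sqrt t\,|\nabla P_t|$ \cite{Du}. Combined through the semigroup property, they give for $t\ge2$
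\[
P_t(o,\cdot)\gtrsim t^{-\nu/2}\ \text{ on }B_o,\qquad|\nabla^mP_t(o,\cdot)|\lesssim t^{-(\nu+m)/2}e^{-c\rho^2/t}.
\]
For large $R$ put $u_R=\int_2^Rt^{\nu/2-1}P_t(o,\cdot)\,dt\in W^{m,p}(M)$. Then $u_R\gtrsim\log R$ on $B_o$, while
\[
|\nabla^mu_R|\lesssim(1+\rho)^{-m}e^{-c\rho^2/(2R)},\qquad\text{so that}\qquad H(u_R)\lesssim\log R.
\]
Hence $u_R/H(u_R)^{1/p}\to\infty$ uniformly on $B_o$. Approximation by $C_0^\infty$ functions and Fatou's lemma finish the proof. \qed

\medskip

\textbf{Proof of Theorem \ref{thC}.}
The vector field $\nabla\log\chi$ is left-invariant. Its flow consists of right translations and so preserves $\chi\,dV$. Hence $\Delta\chi=\operatorname{div}(\chi\nabla\log\chi)=0$. Since $|\nabla\chi|=Q\chi$, we get $\Delta\log\chi=-Q^2$, which implies \eqref{Ch} by integration by parts. With $h=\chi^{1/p}$ we also get
\[
-\Delta\chi^a=a(1-a)Q^2\chi^a,\qquad-\Delta_ph=(Q/p)^ph^{p-1}.
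\]
Let $\Lambda_*$ be the right side of \eqref{Lam}. By minimality of the Green function, $G\chi^a\le pp'Q^{-2}\chi^a$ for $a=1/p$ and for $a=1/p'$. Therefore
\[
\Lambda_*Th\le(Q/p)^{jp}h^{p-1}.
\]
So $h$ is a regular $\Lambda_*$-supersolution, and Lemma \ref{lmG} gives $\Lambda\ge\Lambda_*$.

For the reverse inequality, note that $w\mapsto h^{-1}\nabla^m(hw)$ is a left-invariant differential operator whose term of order zero has modulus $\Lambda_*^{1/p}$. A solvable group is amenable, so right translations on $L^p(\chi\,dV)$ have almost invariant unit vectors with compact support. Average them against a fixed smooth probability density with compact support. This gives $w_i\in C_0^\infty(M)$ whose norms in $L^p(\chi\,dV)$ tend to $1$, and whose left-invariant derivatives of orders $1,\dots,m$ tend to $0$ in that space. Testing with $hw_i$ gives $\Lambda\le\Lambda_*$.

Now let $q>p$ and $v\in X_c^+$. Take an element $s$ of the group, and let $R\ge1$ be at least its distance from the identity. Then $d(x,xs)\le R$ for all $x$. If $x\notin\Osc_R(v/h)$, then
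\[
[v](x)\le2C_0^2\,\chi(s)^{-1/p}\,[v](xs).
\]
Right invariance of $\chi\,dV$ gives $\int[v](xs)^qdV(x)=\chi(s)\int[v]^qdV$. Together with Lemma \ref{lmO}, this yields
\[
\int_M[v]^q\le C_R\,\F_\Lambda(v)^{q/p}+(2C_0^2)^q\chi(s)^{1-q/p}\int_M[v]^q.
\]
Choose $s$ with $\chi(s)$ so large that the last term can be absorbed. We obtain \eqref{avg}, and Lemma \ref{lmU} gives \eqref{PS}.

Finally let $p=n/m$. If $l>p-1$, apply Lemma \ref{lmA} with $q=lp'>p$. If $l\le p-1$, then $\Phi_l(\beta_0|u|^{p'})\gtrsim|u|^p$. In that case \eqref{HA} would give $H(u)\gtrsim\|u\|_p^p$, contrary to the definition of $\Lambda$. \qed

\begin{thebibliography}{99}

\bibitem{Ad} D. R. Adams, A sharp inequality of J. Moser for higher order derivatives, Ann. of Math. 128 (1988).

\bibitem{AH} W. Allegretto, Y. X. Huang, A Picone's identity for the $p$-Laplacian and applications, Nonlinear Anal. 32 (1998).

\bibitem{BS} J. Bertrand, K. Sandeep, Adams inequality on pinched Hadamard manifolds, arXiv:1809.00879.

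\bibitem{Bh} M. Bhowmik, Sharp Adams type inequalities for the fractional Laplace-Beltrami operator on noncompact symmetric spaces, arXiv:2106.08794.

\bibitem{Br} R. Brooks, The fundamental group and the spectrum of the Laplacian, Comment. Math. Helv. 56 (1981).

\bibitem{CS1} T. Coulhon, L. Saloff-Coste, Isop\'erim\'etrie pour les groupes et les vari\'et\'es, Rev. Mat. Iberoamericana 9 (1993).

\bibitem{CS2} T. Coulhon, L. Saloff-Coste, Vari\'et\'es riemanniennes isom\'etriques \`a l'infini, Rev. Mat. Iberoamericana 11 (1995).

\bibitem{DFP} B. Devyver, M. Fraas, Y. Pinchover, Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon, J. Funct. Anal. 266 (2014).

\bibitem{DW} L. van den Dries, A. J. Wilkie, Gromov's theorem on groups of polynomial growth and elementary logic, J. Algebra 89 (1984).

\bibitem{Du} N. Dungey, Heat kernel estimates and Riesz transforms on some Riemannian covering manifolds, Math. Z. 247 (2004).

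\bibitem{Fo} L. Fontana, Sharp borderline Sobolev inequalities on compact Riemannian manifolds, Comment. Math. Helv. 68 (1993).

\bibitem{FM} L. Fontana, C. Morpurgo, Adams inequalities on measure spaces, Adv. Math. 226 (2011).

\bibitem{FS} R. L. Frank, R. Seiringer, Non-linear ground state representations and sharp Hardy inequalities, J. Funct. Anal. 255 (2008).

\bibitem{Gr} M. Gromov, Groups of polynomial growth and expanding maps, Publ. Math. IH\'ES 53 (1981).

\bibitem{Gu} Y. Guivarc'h, Sur la loi des grands nombres et le rayon spectral d'une marche al\'eatoire, Ast\'erisque 74 (1980).

\bibitem{KM} T. Kilpel\"ainen, J. Mal\'y, The Wiener test and potential estimates for quasilinear elliptic equations, Acta Math. 172 (1994).

\bibitem{LL} N. Lam, G. Lu, A new approach to sharp Moser-Trudinger and Adams type inequalities: a rearrangement-free argument, J. Differential Equations 255 (2013).

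\bibitem{LeL} F. Ledrappier, S. Lim, Local limit theorem in negative curvature, Duke Math. J. 170 (2021); arXiv:1503.04156.

\bibitem{LLY1} J. Li, G. Lu, Q. Yang, Fourier analysis and optimal Hardy-Adams inequalities on hyperbolic spaces of any even dimension, Adv. Math. 333 (2018).

\bibitem{LLY2} J. Li, G. Lu, Q. Yang, Sharp Adams and Hardy-Adams inequalities of any fractional order on hyperbolic spaces of all dimensions, Trans. Amer. Math. Soc. 373 (2020).

\bibitem{LLWY} X. Liang, G. Lu, X. Wang, Q. Yang, Sharp Hardy-Trudinger-Moser inequalities in any $N$-dimensional hyperbolic spaces, Nonlinear Anal. 199 (2020).

\bibitem{LY} G. Lu, Q. Yang, Sharp Hardy-Adams inequalities for bi-Laplacian on hyperbolic space of dimension four, Adv. Math. 319 (2017).

\bibitem{LY3} G. Lu, Q. Yang, Paneitz operators on hyperbolic spaces and high order Hardy-Sobolev-Maz'ya inequalities on half spaces, Amer. J. Math. 141 (2019).

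\bibitem{LY2} G. Lu, Q. Yang, Sharp Hardy-Sobolev-Maz'ya, Adams and Hardy-Adams inequalities on the Siegel domains and complex hyperbolic spaces, Adv. Math. 405 (2022).

\bibitem{MS} G. Mancini, K. Sandeep, On a semilinear elliptic equation in $\mathbb H^n$, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008).

\bibitem{Mo} J. Moser, A sharp form of an inequality by N. Trudinger, Indiana Univ. Math. J. 20 (1971).

\bibitem{NN} Q. A. Ng\^o, V. H. Nguyen, Sharp constant for Poincar\'e-type inequalities in the hyperbolic space, Acta Math. Vietnam. 44 (2019).

\bibitem{N1} V. H. Nguyen, The sharp Hardy-Moser-Trudinger inequality in dimension $n$, Trans. Amer. Math. Soc. 377 (2024).

\bibitem{N2} V. H. Nguyen, The sharp Adams type inequalities in the hyperbolic spaces under the Lorentz-Sobolev norms, preprint (2020).

\bibitem{N3} V. H. Nguyen, The sharp higher-order Lorentz-Poincar\'e and Lorentz-Sobolev inequalities in the hyperbolic spaces, Ann. Mat. Pura Appl. 200 (2021).

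\bibitem{PT} Y. Pinchover, K. Tintarev, Ground state alternative for $p$-Laplacian with potential term, Calc. Var. Partial Differential Equations 28 (2007).

\bibitem{To} P. Tolksdorf, Regularity for a more general class of quasilinear elliptic equations, J. Differential Equations 51 (1984).

\bibitem{Tr} N. S. Trudinger, On imbeddings into Orlicz spaces and some applications, J. Math. Mech. 17 (1967).

\bibitem{VSC} N. Th. Varopoulos, L. Saloff-Coste, T. Coulhon, Analysis and Geometry on Groups, Cambridge University Press, 1992.

\bibitem{WY} G. Wang, D. Ye, A Hardy-Moser-Trudinger inequality, Adv. Math. 230 (2012).

\end{thebibliography}

\end{document}
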